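# The Full Phase Diagram of Potts Models with Invisible States on Thin Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Invisible states, which carry entropy but no energy, can make the continuous transition of a Potts model first order. On $z$-regular random ("thin") graphs the number required has been calculated only for $q=2$ visible states, by locating a tricritical point of the saddle point equations. For $z=3$ the answer is 17.

In this paper we solve the model rigorously on a typical thin graph for every $z\ge3$, every real $q\ge1$ and every number $r\ge0$ of invisible states. For $q=2$ we prove that the tricritical point is the true threshold, and for $q>2$ that there is a single, first order, transition. For $1\le q<2$ there are two thresholds $r_{c1}<r_{c2}$, which we determine exactly. Between them the model has both a continuous and a first order transition.

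For $z=3$ the thresholds lie on rational curves in the $(q,r)$ plane. In the percolation case $q=1$ they are $27$ and $16+8\sqrt5$, so 28 invisible states produce a latent heat but 34 are needed to remove the continuous transition.

## 1. Introduction

Symmetry and dimension do not always settle the order of a phase transition. Tamura, Tanaka and Kawashima [1] illustrated this by giving the $q$-state Potts model $r$ further states which take no part in the interaction,

$$
\mathcal H_{(q,r)}=-\sum_{\langle ij\rangle}\sum_{\alpha=1}^{q}\delta_{s_i,\alpha}\delta_{s_j,\alpha},\qquad s_i=1,\dots,q+r. \tag{1}
$$

Expanding in $w=e^\beta-1$ gives the random cluster form of van Enter, Iacobelli and Taati [2],

$$
Z=\sum_{A}w^{|A|}\,q^{k(A)}\,(1+r/q)^{i(A)} . \tag{2}
$$

Here $A$ is the set of "open" edges, $k(A)$ is its number of clusters, and $i(A)$ is the number of vertices that meet no open edge. We use equ. (2) to define the model for real $q\ge1$ and $r\ge0$.

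On graphs with $n\to\infty$ vertices we follow three quantities:

- the free energy, in the form $\lim n^{-1}\ln Z$;
- the mean fraction $p$ of open edges, which gives the energy per edge, $-(1+w)p/w$;
- the order parameter $\theta$, which is the mean fraction of vertices in clusters of more than $K$ vertices, with $K\to\infty$ after $n\to\infty$.

A transition is first order if $p$ jumps.

In two dimensions a first order transition was proved in [2] for large $q+r$. Sharp thresholds have come from mean-field models. Johnston and Ranasinghe [3] mapped the case $q=2$ to the Blume-Emery-Griffiths model on 3-regular random graphs and found a tricritical point at $r=16$. Ananikian *et al* [4] extended this to $z$ neighbours,

$$
r_c=\frac{4z}{3(z-1)}\left(\frac{z-1}{z-2}\right)^{z}. \tag{3}
$$

The derivation of equ. (3) is a local expansion about the critical line, so it does not exclude a jump to a distant saddle point. Such jumps are a real possibility. Krasnytska *et al* [5] minimized the Bragg-Williams free energy numerically for $1\le q<2$ and found two thresholds, with a first order transition inside the ordered phase between them. To our knowledge this picture has not been proved, and its thresholds have not been found for any finite $z$ (see the review [6]).

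Much more is known when $r=0$. Following work on integer $q$ [7, 8], Bencs, Borbényi and Csikvári found the free energy of locally tree-like regular graphs for $q\ge2$ [9], and recently for all $q>0$ [10].

In this paper we determine the phase diagram for all $q\ge1$, $r\ge0$ and $z\ge3$. Section 2 bounds the free energy above by a saddle point expression, and section 3 finds its global maximum. The main step there is an integral representation which fixes the shape of the whole equation of state. Section 4 proves the matching lower bound and collects the results, and section 5 evaluates the thresholds.

## 2. Thin graphs

Take $n$ labelled vertices, each with $z$ labelled legs, and choose one of the $(zn-1)!!$ pairings of the legs uniformly. These are the Feynman diagrams of a scalar integral [11], and we write $\langle\cdot\rangle$ for the average over them. The number of cycles of any fixed length is bounded in probability. The graph is simple with probability bounded away from zero [12], so limits in probability also hold for uniform simple $z$-regular graphs.

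We set

$$
c=q-1,\qquad g(x)=\frac{x}{(1+x)^{z-1}},\qquad x_0=\frac1{z-2},\qquad g_0=g(x_0).
$$

The function $g$ increases on $[0,x_0]$ and then decreases to zero. The role of the action is played by

$$
\Phi(a,b)=\ln N-\frac z2\ln\Big(1+\frac Qw\Big),\qquad N=(1+a)^z+c(1+b)^z+r,\qquad Q=a^2+cb^2 . \tag{4}
$$

We shall show that

$$
\langle Z\rangle\le e^{n\varphi+o(n)},\qquad \varphi(w)=\max_{a\ge0,\ 0\le b\le x_0}\Phi(a,b). \tag{5}
$$

The maximum is attained, because $\Phi=\frac z2\ln w+z/a+O(a^{-2})$ for large $a$, uniformly in $b$. This also shows that $\varphi>\frac z2\ln w$.

As in [9], we first give weight 1 instead of $q$ to each cluster that contains a cycle, and call the resulting sum $\tilde Z$. Such a cluster has at least $\ell$ vertices or contains a cycle shorter than $\ell$. Hence $Z\le q^{n/\ell+J}\tilde Z$, where $J$ is the largest number of vertex-disjoint cycles shorter than $\ell$.

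A cycle of length $m$ can be specified in at most $(nz^2)^m$ ways, and $M\le n$ specified edges are all present with probability at most $n^{-M}$. So $J\ge j$ has probability at most $(\ell z^{2\ell})^j/j!$, which is superexponentially small when $j$ is proportional to $n$. Since $Z\le{\rm const}^n$ and $\ell$ is arbitrary, it suffices to prove equ. (5) for $\tilde Z$.

We now split the weights in $\tilde Z$ by giving each cluster a type. Any cluster may have type 1, with weight 1. A tree may instead have type 2, with weight $c$, and an isolated vertex may also have type 0, with weight $r$. Let $m_1$ and $m_2$ count the open edges of types 1 and 2, and let $m_0$ count the closed edges. Write $(\alpha,\eta,\zeta)=2(m_1,m_2,m_0)/zn$, so that $\alpha+\eta+\zeta=1$.

There are $O(n^2)$ such triples, and each contributes

$$
w^{m_1+m_2}\,\frac{(2m_1-1)!!\,(2m_0-1)!!}{(zn-1)!!}\;n!\,[\lambda^na^{2m_1}y^{m_2}]\,\exp\big(\lambda(1+a)^z+\lambda r+c\,\tau\big) \tag{6}
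$$

to $\langle\tilde Z\rangle$. The square brackets extract a coefficient, and $\tau$ is the exponential generating function of trees with weight $\lambda$ per vertex and $y$ per edge.

Trees hanging from an edge have the generating function $b=z\lambda y(1+b)^{z-1}$. The series converges for $z\lambda y\le g_0$, and its sum is the root of $g(b)=z\lambda y$ with $b\le x_0$. A tree has one more vertex than it has edges, so

$$
\tau=\lambda(1+b)^z-\frac{b^2}{2y}=\lambda\Big[(1+b)^z-\frac{zb^2}{2g(b)}\Big].
$$

All coefficients are non-negative, so each is at most the value of the series divided by its monomial. Put $\lambda=n\Lambda$ and use Stirling's formula. For any $a,\Lambda>0$ and $0<b\le x_0$, expression (6) is then at most $O(\sqrt n)\,e^{nE}$, where

$$
E=-1-\ln\Lambda+\Lambda\Big[N-\frac{zcb^2}{2g(b)}\Big]-z\alpha\ln a+\frac z2\Big[\alpha\ln(\alpha w)+\zeta\ln\zeta+\eta\ln\frac{e\Lambda w}{g(b)}\Big]. \tag{7}
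$$

If $\zeta=0$ there are no trees, and the contribution is $w^{zn/2}\le e^{n\varphi}$. For $\zeta>0$ there are two cases.

Suppose first that $w\eta\le c\zeta x_0^2$. Choose $a^2=w\alpha/\zeta$, $cb^2=w\eta/\zeta$ and $\Lambda=1/N$. Zero values of $a$ or $b$ are read as limits, and $b$ is arbitrary if $c=0$. Then $1/\zeta=1+Q/w$, and with $X=\Lambda w/(\zeta g(b))$ we find

$$
E=\Phi(a,b)+\tfrac z2\,\eta\,(1+\ln X-X)\le\varphi .
$$

Suppose instead that $w\eta>c\zeta x_0^2$, and choose $b=x_0$. At fixed $\Lambda$ and $\zeta$, the exponent $E$ depends on $a$ and $\alpha$ only through

$$
H=\Lambda(1+a)^z-z\alpha\ln a+\frac z2\,\alpha\ln\frac{\alpha g_0}{e\Lambda}.
$$

This is least when $\alpha=\Lambda a(1+a)^{z-1}$, and therefore

$$
\frac{d}{d\alpha}\min_aH=\frac z2\ln\frac{g_0}{g(a)}\ge0 .
$$

We may thus raise $\alpha$ and lower $\eta$ until $w\eta=c\zeta x_0^2$ without decreasing $\min_aE$. Taking for $\Lambda$ the value which the first case assigns to this end point gives $\min_aE\le\varphi$. This proves equ. (5).

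## 3. Invisible states on thin graphs

The derivatives of $\Phi$ are

$$
\frac{\partial\Phi}{\partial a}=z\Big[\frac{(1+a)^{z-1}}N-\frac a{w+Q}\Big],\qquad
\frac{\partial\Phi}{\partial b}=zc\Big[\frac{(1+b)^{z-1}}N-\frac b{w+Q}\Big].
$$

At a maximum, therefore, $a>0$ and $g(a)=(w+Q)/N$. If $c>0$ we also have $b>0$ and $g(b)\le g(a)$, with equality when $b<x_0$. Equality holds at $b=x_0$ too, since $g$ is largest there. If $c=0$ we are free to choose $b$ so that $g(b)=g(a)$.

From now on we put $\gamma=g(a)$ and let $b$ be the root of $g(b)=\gamma$ with $b\le x_0$. Thus $b=a$ for $a\le x_0$, which will describe the disordered phase, and $b<x_0<a$ otherwise. The condition $\gamma N=w+Q$ becomes the equation of state

$$
w=W(a):=a+cb+r\gamma . \tag{8}
$$

Conversely, every solution of equ. (8) is a stationary point of $\Phi$. The value of $\Phi$ there is

$$
f=-\ln\gamma+\frac z2\ln w-\Big(\frac z2-1\Big)\ln(w+Q), \tag{9}
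$$

and stationarity gives, along the curve of solutions,

$$
df=\frac z2\,p(a)\,d\ln W,\qquad p(a):=\frac{Q}{W+Q}. \tag{10}
$$

So $\varphi(w)$ is the largest value of $f$ among the solutions of equ. (8).

These solutions are ordered by their values of $p$. Let $a<a'$ be two solutions at the same $w$. If $\gamma'\ge\gamma$ we would have $b'\ge b$ and $W(a')>W(a)$, so in fact $\gamma'<\gamma$ and $b'<b$. The identity

$$
qQ=(w-r\gamma)^2+c(a-b)^2
$$

then gives $p(a')>p(a)$. The inequality is strict unless $c=r=0$, and in that case the solution is unique.

### 3.1 The shape of the equation of state

The function $W$ is continuous and runs from $0$ to $\infty$. On $(0,x_0]$ it equals $qa+rg(a)$ and is increasing. It reaches

$$
w_c:=W(x_0)=qx_0+rg_0 \tag{11}
$$

at the end of this interval. For $a>x_0$ we use $\gamma\in(0,g_0)$ as the variable. The derivative $dW/da$ has the sign of $R(\gamma)-r$, where

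$$
R(\gamma)=-\frac{da}{d\gamma}-c\frac{db}{d\gamma}=\frac{(1+a)^z}{(z-2)a-1}-(q-1)\frac{(1+b)^z}{1-(z-2)b}. \tag{12}
$$

With $S(\gamma)=a+b$ this reads

$$
R=-S'(\gamma)+(2-q)\,b'(\gamma). \tag{13}
$$

As a generating function of trees, $b(\gamma)$ has positive Taylor coefficients, and $b'\to\infty$ as $\gamma\to g_0$. We claim that the other term has the form

$$
-S'(\gamma)=\int_{[0,\infty)}\frac{d\sigma(t)}{(t+\gamma)^2} \tag{14}
$$

for a non-zero positive measure $\sigma$. (Representations of this kind for the principal branch of Lambert's function are given in [13].) For $z=3$ we have $S=1/\gamma-2$, so $\sigma$ is a unit mass at the origin.

For $z\ge4$ put $\nu=z-1$ and $F(u)=(u-1)/u^\nu$. Then $1+a$ and $1+b$ are the positive roots of $F(u)=\gamma$, and the only critical point of $F$ with $u\ne0,\infty$ is $1+x_0$. At a point $u=se^{i\psi}$ with $0<\psi<2\pi/\nu$, the value $F(u)$ is real exactly when

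$$
s=\frac{\sin\nu\psi}{\sin(\nu-1)\psi}.
$$

The imaginary part of $u^\nu F=u-1$ shows that $F$ then has the sign of $\sin\nu\psi$. The condition $s>0$ leaves two arcs, and $F$ is strictly monotone on each because neither contains a critical point.

- The arc $0<\psi<\pi/\nu$ runs from $1+x_0$ to $0$. On it $F$ increases from $g_0$ to $+\infty$.
- The arc $\Gamma$ given by $\pi/(\nu-1)<\psi<2\pi/\nu$ runs from $\infty$ to $0$. On it $F=-t$, with $t$ increasing from $0$ to $\infty$.

Consider the region between $\Gamma$ and its mirror image which contains the positive axis. For $0<\gamma<g_0$ the only roots of $F=\gamma$ in it are $1+a$ and $1+b$. We integrate $uF'(u)/(F(u)-\gamma)^2$ around its boundary. The residue at a root is $1/F'(u)=du/d\gamma$. The integrand is $O(|u|^{\nu})$ at the origin and $O(|u|^{1-\nu})$ at infinity, so the small and large circular arcs contribute nothing. Writing $u(t)$ for the point of $\Gamma$ at which $F=-t$, we obtain

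$$
S'(\gamma)=-\frac1\pi\int_0^\infty\frac{\operatorname{Im}u(t)}{(t+\gamma)^2}\,dt .
$$

Since $\operatorname{Im}u(t)>0$, this proves equ. (14).

It follows that $-S'$ extends analytically to all $\gamma>0$, and that it is positive, strictly decreasing and strictly convex. Expanding $g$ about its maximum gives

$$
-S'(g_0)=\frac{2g'''(x_0)}{3g''(x_0)^2}=r_c ,
$$

which is the number in equ. (3). Equ. (12) shows that $R\to\infty$ as $\gamma\to0$, and equ. (13) now determines the rest of its graph.

- For $q>2$, $R$ decreases strictly from $\infty$ to $-\infty$.
- For $q=2$, $R$ decreases strictly from $\infty$ to $r_c$.
- For $1\le q<2$, $R$ is strictly convex and tends to $\infty$ at both ends.

In the last case we define

$$
r_{c1}=\min_{0<\gamma<g_0}R(\gamma)>r_c . \tag{15}
$$

Thus $W$ is strictly increasing if $q=2$ and $r\le r_c$, or if $q<2$ and $r\le r_{c1}$. In every other case it has exactly one *loop*: it increases up to a point $a_1$, decreases up to a point $a_2$, and increases thereafter. We have $a_1=x_0$ when $q\ge2$, and $a_1>x_0$ when $q<2$.

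### 3.2 The global maximum

If there is a loop, equ. (8) has three solutions for $W(a_2)<w<W(a_1)$. Call their values $f_-,f_0,f_+$, in order of increasing $a$. By equ. (10) and the ordering of $p$, both $f_0-f_-$ and $f_+-f_0$ increase strictly with $w$. The first vanishes at the upper end of the interval and the second at the lower end.

Hence $f_0$ lies below both of the others inside the interval, and $f_+-f_-$ changes sign at exactly one point $w_*$ of its interior. The maximizer $a(w)$ is the smallest solution for $w<w_*$ and the largest for $w>w_*$, and $p$ jumps at $w_*$. If there is no loop we put $w_*=\infty$.

For a loop with $q\ge2$ we have $w_*<W(a_1)=w_c$, so the jump starts from the disordered branch. For $q<2$ and $r>r_{c1}$ we must compare $w_*$ with $w_c$, and both are continuous in $r$.

As $r\downarrow r_{c1}$ the loop shrinks to a point beyond $x_0$, so $w_*>w_c$. For large $r$ we have, at $w=w_c$,

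$$
\Phi(x_0,x_0)\le\ln\big(q(1+x_0)^z+r\big)<\tfrac z2\ln w_c<\varphi ,
$$

so $w_*<w_c$.

There is only one crossing. Near any crossing, let $\delta f(r)$ be $f_+-f_-$ evaluated at $w=w_c(r)$. It has the sign of $w_c-w_*$. Let $a,b,\gamma$ refer to the largest solution, and put $D=w_c+Q$ and $D_c=w_c+qx_0^2$. At a stationary point $\partial_w\Phi=\frac z2[1/w-1/(w+Q)]$ and $\partial_r\Phi=\gamma/(w+Q)$, so

$$
\frac{d\,\delta f}{dr}=\frac{g_0}{D}\Big[\Big(\frac z2-1\Big)\frac{D}{D_c}+\frac\gamma{g_0}-\frac z2\Big]. \tag{16}
$$

At the crossing itself, equ. (9) gives $D/D_c=(g_0/\gamma)^{2/(z-2)}$ with $\gamma<g_0$. The arithmetic-geometric mean inequality, with weights $(z-2)/z$ and $2/z$, then shows that the bracket is strictly positive. All crossings are thus in the same direction, and so there is exactly one.

We call the crossing point $r_{c2}$. It exceeds $r_{c1}$, and it is given by the unique solution with $a>x_0$ and $r\ge0$ of

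$$
a+cb+r\gamma=w_c,\qquad w_c+a^2+cb^2=\Big(\frac{g_0}{\gamma}\Big)^{2/(z-2)}\big(w_c+qx_0^2\big). \tag{17}
$$

Indeed, these equations say that a second solution at $w_c$ has the same $f$ as $x_0$, and the middle solution cannot do so. At fixed $a$ they are linear in $q$ and $r$, so they parametrize the threshold curve.

## 4. Typical thin graphs and the Bethe lattice

It remains to show that a typical graph attains the bound in equ. (5). We use the interpolation method of [7]. Fix any sequence of $z$-regular graphs with $o(n)$ cycles of each fixed length.

Join every vertex to a ghost vertex by an edge of weight $e^h-1$, where $h\ge0$. The cluster of the ghost has weight 1, and a vertex joined to the ghost is not isolated. Summing over the ghost edges gives a cluster $C$ of the original graph the weight $e^{h|C|}+c$, plus $r$ if $|C|=1$. Hence

$$
0\le\ln Z(w,h)-\ln Z(w,0)\le hn. \tag{18}
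$$

The function $k$ is supermodular [14]. So is $i$, being a sum of indicators that a given set of edges is closed. As $q\ge1$ and $r\ge0$, the measure satisfies the FKG lattice condition. It therefore increases stochastically with $h$, and its conditional law on any set of edges increases with the configuration outside that set [14]. On a ball of radius $L$ which is a tree, the measure consequently lies between the two obtained by closing or opening all the other edges, including the ghost edges of the leaves.

These two measures are computed by recursion. Take a branch attached by a single edge, and normalize its weight with that edge closed to 1. With the edge open, let $b$ be the weight of the configurations in which the cluster entered misses the ghost, omitting the factor $q$ for that cluster. Let $a-b$ be the weight of those in which it reaches the ghost. For the moment $a$ and $b$ are independent variables. Adding a generation gives

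$$
a'=\frac{we^h(1+a)^{z-1}}Y,\qquad b'=\frac{w(1+b)^{z-1}}Y,\qquad Y=e^h(1+a)^{z-1}+c(1+b)^{z-1}+r. \tag{19}
$$

The starting values are $a=b=w/(q+r)$ for the closed boundary and $(a,b)=(w,0)$ for the open one.

With the attaching edge closed, the top vertex is isolated with probability $(q+r)/Y$, and is connected to the ghost with probability $(a'-b')/w$. Both probabilities are monotone in the depth, and $a'+cb'=w(1-r/Y)$. The two sequences of iterates therefore converge to fixed points $(a_h^\mp,b_h^\mp)$ with $0\le b\le a\le w$. In the corresponding limiting measure on the Bethe lattice, each edge is open with probability $Q/(w+Q)$.

For $h>0$ these fixed points satisfy

$$
a>b>0,\qquad g(a)=e^hg(b),\qquad w=a+cb+rg(b).
$$

The first two relations force $b<x_0$. Every limit point as $h\to0$ therefore solves equ. (8), with the correct choice of the root $b$.

Let $p_n(w,h)$ be the mean fraction of open edges of the graph. Let $p_-(w)$ and $p_+(w)$ be the values of $p(a)$ at the smallest and largest solutions of equ. (8). Taking $n\to\infty$, then $L\to\infty$, then $h\to0$, we have shown that

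$$
p_-(w)\le\liminf_{h\to0}\liminf_{n\to\infty}p_n(w,h)\le\limsup_{h\to0}\limsup_{n\to\infty}p_n(w,h)\le p_+(w). \tag{20}
$$

Now $w\,\partial_w\ln Z=\frac{zn}2p_n$, and $0\le p_n\le w/(1+w)$. We may thus integrate equ. (20), using Fatou's lemma and equ. (18).

For $w\le w_*$ we start from $Z(0,0)=(q+r)^n$. Since $f\to\ln(q+r)$ as $a\to0$, equ. (10) gives

$$
\liminf_n\frac{\ln Z}n\ge\ln(q+r)+\frac z2\int_0^wp_-(v)\frac{dv}v=\varphi(w).
$$

For $w\ge w_*$ we start from a larger value $w'$, at which $Z\ge(1+w')^{zn/2}$, and obtain

$$
\liminf_n\frac{\ln Z}n\ge\frac z2\ln(1+w')-\frac z2\int_w^{w'}p_+(v)\frac{dv}v=\varphi(w)+\frac z2\ln(1+w')-\varphi(w').
$$

As $w'\to\infty$ we have $b,\gamma\to0$ and $w'-a\to0$, so by equ. (9) the last two terms cancel.

The lower bound thus holds at every temperature. Together with equ. (5) and Markov's inequality, it shows that $n^{-1}\ln Z\to\varphi$ in probability on thin graphs. It also shows that $n^{-1}\ln\langle Z\rangle\to\varphi$.

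To find the order parameter we compare ordered measures with equal edge densities, as was done for $r=0$ in [15]. By passing to subsequences, we may work with a fixed sequence of graphs along which $n^{-1}\ln Z\to\varphi$ for all $w$. Fix $w\ne w_*$, so that $\varphi$ is differentiable at $w$. Convexity of $\ln Z$ in $\ln w$ gives $p_n(w,0)\to p(a(w))$. By equ. (18), $p_n(w,h)$ has the same limit when $n\to\infty$ is followed by $h\to0$.

If $w<w_*$, every limit point of $a_h^-$ is then a solution with $p\le p(a(w))$, and so equals $a(w)$. If $w>w_*$, the same argument with the inequality reversed gives $a_h^+\to a(w)$.

For two stochastically ordered laws on the edges of a fixed ball, the total variation distance is at most the sum of the differences of their edge probabilities. Apply this to the graph measures at fields $0$ and $h$, and then to the latter and the relevant extremal measure, averaging over the centre of the ball. The sums vanish in the limit. The configuration around a uniformly chosen vertex therefore converges to the Bethe lattice measure with $h=0$ and $a=a(w)$.

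In this measure the cluster of the root is a given tree of $j\ge2$ vertices with probability $q\gamma^{j-1}/N$. It is a single vertex with probability $(q+r)/N$. The sum of $\gamma^{j-1}$ over all finite trees containing the root is $(1+b)^z$, because $b\le x_0$. Hence

$$
\theta=\frac{(1+a)^z-(1+b)^z}{N}, \tag{21}
$$

which is positive exactly when $a(w)>x_0$.

**In summary**, for all $z\ge3$, $q\ge1$, $r\ge0$ and $w>0$, the free energy $n^{-1}\ln Z$ of a random $z$-regular graph converges in probability to $\varphi(w)$. For $w\neq w_*$, $p$ and $\theta$ are given by equs. (10) and (21) at $a=a(w)$. With $r_c$, $w_c$, $r_{c1}$ and $r_{c2}$ given by equs. (3), (11), (15) and (17), the transitions are as follows.

| Visible states | Invisible states | Transitions as $w$ increases |
|---|---|---|
| $q>2$ | $r\ge0$ | first order at $w_*<w_c$ |
| $q=2$ | $r\le r_c$ | continuous at $w_c$ |
| $q=2$ | $r>r_c$ | first order at $w_*<w_c$ |
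| $1\le q<2$ | $r\le r_{c1}$ | continuous at $w_c$ |
| $1\le q<2$ | $r_{c1}<r<r_{c2}$ | continuous at $w_c$, then first order between two ordered phases at $w_*>w_c$ |
| $1\le q<2$ | $r\ge r_{c2}$ | first order at $w_*\le w_c$ |

In each case $\theta=0$ before the first transition and $\theta>0$ after it. At $r=r_{c1}$ there is also an isolated critical point in the ordered phase, where $W'$ vanishes. Everywhere else $\varphi$, $p$ and $\theta$ are analytic in $w$. For $q=1$ the continuous transition is a percolation transition, which is singular only in $\theta$.

## 5. The thresholds on cubic and other thin graphs

For $z=3$ we have $x_0=1$ and $g_0=1/4$. On the ordered branch $b=1/a$, and

$$
R=\frac{(1+a)^3(a^2-c)}{a^2(a-1)}.
$$

This is stationary when $c=a^3(2-a)/(2a-1)$, so the lower threshold is the curve

$$
2-q=\frac{(a-1)^3(a+1)}{2a-1},\qquad r_{c1}=\frac{(1+a)^4}{2a-1},\qquad 1<a\le2. \tag{22}
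$$

The first of equs. (17) gives $r=4(1+a)^2(a-c)/(a(a-1))$. The second then gives $c=a(1+4a-a^2)/(a^2+4a-1)$, so the upper threshold is the curve

$$
2-q=\frac{(a-1)^3}{a^2+4a-1},\qquad r_{c2}=\frac{8(1+a)^3}{a^2+4a-1},\qquad 1<a\le2+\sqrt5. \tag{23}
$$

Both curves start from the point $(q,r)=(2,16)$ found in [3]. At $q=1$ they end at

$$
r_{c1}=27,\qquad r_{c2}=16+8\sqrt5\simeq33.89 .
$$

With one visible state there are thus both a continuous and a first order transition for $r=28,\dots,33$, and only a first order transition for $r\ge34$.

The case $q=1$ is simple for every $z$. The minimum of $R$ is at $a=2x_0$. The spin model is a ferromagnetic Ising model whose field vanishes when $r=(1+w)^{z/2}$. The density of invisible states, $r\gamma/(w+Q)$, jumps at $w_*$, and the Lee-Yang theorem [16] allows this only in zero field. So $w_*-w_c=r^{2/z}-1-x_0-g_0r$, which is concave in $r$ and turns negative at $r_{c2}$. Therefore

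$$
r_{c1}=\Big(\frac z{z-2}\Big)^z,\qquad r_{c2}=\text{the larger root of }\ r^{2/z}=1+x_0+g_0r . \tag{24}
$$

As $z\to\infty$ these tend to $e^2\simeq7.39$ and to the larger root of $2\ln r=1+r/e$, which is about $9.55$. The numerical Bragg-Williams estimates in [5] are $7.334(49)$ and $9.55(35)$.

Finally we look near the point $a=x_0$. Put $\delta=(g_0-\gamma)^{1/2}$ and $\epsilon=2-q$. The root $b$ is analytic in $\delta$, with $x_0-b=\kappa\delta+O(\delta^2)$ and $\kappa=|2/g''(x_0)|^{1/2}$. On the ordered branch

$$
W-w_c=\epsilon(x_0-b)-(r-r_c)\delta^2+\mu\delta^4+O(\delta^6), \tag{25}
$$

where $\mu=S''(g_0)/2$ is positive by equ. (14). To leading order $\theta$ is proportional to $\delta$. At a continuous transition its exponent is therefore $1$ for $q<2$. For $q=2$ it is $1/2$ when $r<r_c$ and $1/4$ when $r=r_c$.

Equ. (25) also shows how the two thresholds merge. Put $\delta=\epsilon^{1/3}\xi$ and $r=r_c+\epsilon^{2/3}\rho$. Then $\epsilon^{-4/3}(W-w_c)$ and $\epsilon^{-2/3}(p-p(x_0))$ are smooth functions of $\xi$, $\rho$ and $\epsilon^{1/3}$. At $\epsilon=0$ they reduce respectively to

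$$
U(\xi)=\kappa\xi-\rho\xi^2+\mu\xi^4
$$

and to a positive multiple of $\xi^2$.

The lower threshold is fixed by $W'=W''=0$. In the limit this is $U'=U''=0$, which gives $\kappa=8\mu\xi^3$ and $\rho=6\mu\xi^2$. By equ. (10), the upper threshold is fixed by $W=w_c$ and $\int\ln(W/w_c)\,dp=0$. In the limit these are $U(\xi)=0$ and $\int_0^\xi U(t)\,t\,dt=0$, which give $\kappa=\mu\xi^3$ and $\rho=2\mu\xi^2$.

Both limiting systems have non-zero Jacobians in $(\xi,\rho)$. Their solutions therefore persist for small $\epsilon$, and by the uniqueness proved in section 3 they are the thresholds. Hence, as $q\uparrow2$,

$$
r_{c1}-r_c\sim\tfrac32\,\mu^{1/3}\big(\kappa(2-q)\big)^{2/3},\qquad \frac{r_{c2}-r_c}{r_{c1}-r_c}\to\frac43 . \tag{26}
$$

For $z=3$, where $\kappa=4$ and $\mu=64$, this agrees with equs. (22) and (23).

## 6. Discussion and Conclusions

We have obtained the free energy, the order parameter and all the transitions of the $(q,r)$-state Potts model on typical thin graphs for $q\ge1$. The classification rests on equ. (14), which allows the equation of state at most one loop. In particular, the tricritical values of [3, 4] are never pre-empted by another transition.

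The equilibrium first order line does differ from the one used in [3]. For $q=2$ and $z=3$ we have $W=1/\gamma-2+r\gamma$ on the ordered branch, which first appears at $w+2=2\sqrt r$ when $r>16$. This is the curve $4\Delta a=1$ in the notation of that paper. Section 3.2 shows that it is a limit of metastability, and that the transition occurs at a strictly lower temperature. The number 17 is unaffected.

For $1\le q<2$ we have proved, at every finite $z$, the two-threshold picture seen numerically in the Bragg-Williams model [5]. The values of the thresholds depend on $z$, but the exponent $2/3$ and the ratio $4/3$ in equ. (26) do not. The approximately linear dependence of $r_{c2}-r_{c1}$ on $2-q$ noted in [5] therefore has no counterpart close to $q=2$ on thin graphs.

The randomness of the graph entered only through the upper bound of section 2. When $W$ has no loop, the two sides of equ. (20) coincide and the results hold for every locally tree-like sequence of $z$-regular graphs. We have not proved this stronger statement in the presence of a loop, nor have we described the mixture of phases at $w=w_*$. It would also be interesting to treat $q<1$, where the FKG inequality is lost and the methods developed in [10] for $r=0$ may help.
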